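\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Blow-downs in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
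\noindent Van der Leer Dur\'an showed that a generalized K\"ahler manifold can be blown up along a compact generalized Poisson submanifold with Abelian conormal bundle, by a modification near the exceptional divisor. We prove a converse. Suppose that one of the two complex structures of a generalized K\"ahler manifold is the blow-up of a point. Then the structure can be blown down inside arbitrarily small neighborhoods of the exceptional divisor if and only if the conormal Lie algebra of the point is Abelian. There is no hypothesis on compactness, on the type, or on the size of the divisor. For Abelian centers of positive dimension and structures of symplectic type near the divisor we reduce the problem to the divisor itself, and we give a cohomological criterion when the divisor lies in the complex locus.
\end{abstract}

\tableofcontents

\section{Introduction}

A generalized K\"ahler structure consists of a Riemannian metric $g$ and two orthogonal complex structures $I_+$ and $I_-$ whose torsion $3$--forms are closed and opposite. These structures were found by Gates, Hull and Ro\v{c}ek \cite{GHR}, and Gualtieri \cite{GuGK} described them as commuting pairs $(\J_1,\J_2)$ of generalized complex structures. The commutator of $I_+$ and $I_-$ defines a bivector $Q$ which is the real part of a holomorphic Poisson structure for both of them (Apostolov, Gauduchon and Grantcharov \cite{AGG}; Hitchin \cite{HiInst}). Their birational geometry is therefore tied to that of holomorphic Poisson manifolds, which was studied by Polishchuk \cite{Po}.

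Cavalcanti and Gualtieri \cite{CG2} constructed generalized K\"ahler blow-ups of points in real dimension four. The main theorem of van der Leer Dur\'an \cite[Theorem 4.5]{LD} treats compact generalized Poisson submanifolds $Y$ of any dimension, in two situations. In the first the conormal bundle of $Y$, which is a bundle of Lie algebras, is Abelian. In the second it is degenerate and $Y$ lies in a compact Poisson divisor. In the Abelian case the structure is pulled back to the blow-up and then deformed for a short time by a potential with a logarithmic pole. This changes it only near the exceptional divisor $E$, and the fibers of $E$ in the result are small.

The opposite direction is understood in several neighboring geometries. By Miyaoka's extension theorem \cite{Mi}, every K\"ahler metric on the blow-up of a point can be blown down by changing it near $E$. Fino and Tomassini \cite{FT} proved an analogue for pluriclosed metrics. Blow-downs of generalized complex structures were constructed in \cite{CG1} and \cite{BCD2}. None of these results produces the second structure of a generalized K\"ahler pair. If the blown-down manifold is compact K\"ahler, Goto's theorem \cite{Go} provides generalized K\"ahler structures on it, but they are unrelated to the given one.

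\medskip

In this paper we prove a converse to the Abelian case of the blow-up theorem. Suppose that $(\tilde M,g,I_+,I_-)$ is generalized K\"ahler and that $(\tilde M,I_+)$ is the blow-up of a complex manifold $M$ along $Y$. We say that the structure can be blown down if, for every neighborhood $U$ of $E$, the complex manifold $M$ has a generalized K\"ahler structure that agrees with the given one outside $U$. Our main result, Theorem \ref{main}, is that \textsl{if $Y$ is a point, the structure can be blown down if and only if the conormal Lie algebra is Abelian}. In that case the given structure, however large $E$ is, is recovered from its blow-down by a deformation with logarithmic potentials supported in $U$. For points this turns the Abelian case of \cite[Theorem 4.5]{LD} into an equivalence, and into a description of all generalized K\"ahler structures on the blow-up.

For an Abelian center of positive dimension we assume that $\J_2$ is symplectic along $E$. We show that the structure arises from $M$ by such a deformation if and only if its restriction to $E$ arises in the same way from $Y$ (Theorem \ref{reduction}). If $I_+=I_-$ along $E$, a blow-down exists exactly when a certain class on $Y$ is K\"ahler (Corollary \ref{kahler}). We do not obtain a cohomological criterion for other centers of positive dimension.

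The proof in the K\"ahler case rests on the convexity of the set of plurisubharmonic functions, which is not available here. Working on a small scale does not help. The quadratic part of $Q$ is invariant under dilations, and it induces a Poisson structure on $E\cong\mbP^{n-1}$ which does not become negligible. We therefore prove that every generalized K\"ahler structure of symplectic type on projective space can be shrunk monotonically to zero (Theorem \ref{shrink}). This step uses the recent theorem of Streets \cite{St} on the existence time of the pluriclosed flow. The shrinking is then spread over a long neck around $E$, by a formula that solves the nonlinear equations exactly. The obstruction in the non-Abelian case is a volume estimate.

\medskip

\noindent\textsl{Organization:} Section \ref{sec:gk} collects the facts on bi-Hermitian structures and potentials that we need. Section \ref{sec:flow} treats projective space. In Section \ref{sec:down} we construct the blow-down and derive the obstruction. Section \ref{sec:ex} spells out the result for complex surfaces.

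\section{Generalized K\"ahler geometry}\label{sec:gk}

\subsection{Bi-Hermitian structures}

We use the conventions of \cite{LD} and work modulo $B$--fields. A generalized K\"ahler structure is then a triple $(g,I_+,I_-)$ such that $\pm d^c_\pm\omega_\pm=H$ is closed, where $\omega_\pm=gI_\pm$ and $d^c=i(\db-\partial)$. The Bismut connections $\nabla^\pm$ of $(g,I_\pm)$ have opposite torsion. The Poisson tensor is
\begin{align*}
Q=-\tfrac12[I_+,I_-]g^{-1}.
\end{align*}
Replacing $I_-$ by $-I_-$ interchanges $\J_1$ and $\J_2$. A submanifold $Y$ is \textsl{generalized Poisson} for $\J_1$ if $I_+^\ast$ and $I_-^\ast$ preserve $N^\ast Y$ and agree on it. The \textsl{complex locus} of $\J_1$ is the set where $I_+=I_-$. The structure is \textsl{of symplectic type} where $I_++I_-$ is invertible, which is where $\J_2$ is symplectic.

The complex structure $I:=I_+$ is kept fixed throughout. Unless stated otherwise, types and the operators $\db$ and $d^c$ refer to it. We write $T^{1,0}$ and $\Lambda^{1,0}$ for its holomorphic tangent and cotangent bundles. The following lemma goes back to Bismut \cite{Bi}; see also \cite{GuGK,GJS}.

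\begin{lem}\label{bismut}
Let $g$ be a Hermitian metric on $(M,I)$ with Bismut connection $\nabla^+$, and let $\nabla^-$ be the metric connection with the opposite torsion. Let $\beta$ be a $(2,0)$--form with $\partial\omega+\db\beta=0$. Then the isomorphism
\begin{align*}
\Psi:TM_\C\to T^{1,0}\oplus\Lambda^{1,0},\qquad \Psi(W)=W^{1,0}+\big(\iota_W(\omega+\beta)\big)^{1,0}
\end{align*}
takes the $(0,1)$--part of $\nabla^-$ to $\db$.
\end{lem}

\begin{proof}
Let $X,X',Z$ be holomorphic coordinate vector fields. From $\nabla^-_AB=\nabla^+_BA+[A,B]$ we get $(\nabla^-_{\bar Z}W)^{1,0}=[\bar Z,W]^{1,0}$, which settles the first component. Since the torsion is totally skew, the same identity gives $ig(\nabla^-_{\bar Z}X,X')=\partial\omega(X,X',\bar Z)$. Hence
\begin{align*}
\bar Z\big((\omega+\beta)(W,X)\big)-(\omega+\beta)(\nabla^-_{\bar Z}W,X)=(\partial\omega+\db\beta)(W^{1,0},X,\bar Z)=0,
\end{align*}
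which settles the second.
\end{proof}

\begin{rem}\label{divisor}
On a generalized K\"ahler manifold such a $\beta$ exists locally, and $\Psi$ maps the two eigenbundles of $I_-$ to holomorphic subbundles. The structure is of symplectic type exactly where the $(+i)$--eigenbundle of $I_-$ projects isomorphically to $T^{1,0}$. So the set where this fails is locally the zero set of one holomorphic function.
\end{rem}

\subsection{Gauge forms and potentials}

Fix a complex manifold $(M,I)$ and a bivector $Q=\sigma+\bar\sigma$, with $\sigma$ holomorphic Poisson. We regard a real $2$--form $F$ as the map $X\mapsto\iota_XF$, and we put
\begin{align*}
J:=I-QF,\qquad D=D(F):=FI+I^\ast F-FQF.
\end{align*}
For a second $2$--form $R$ we have
\begin{align}\label{expand}
D(F+R)=D(F)+RJ+J^\ast R-RQR.
\end{align}
If $F$ is closed, then
\begin{align}\label{matrix}
\begin{pmatrix}1&0\\F&1\end{pmatrix}\begin{pmatrix}I&Q\\0&-I^\ast\end{pmatrix}\begin{pmatrix}1&0\\-F&1\end{pmatrix}=\begin{pmatrix}J&Q\\D&-J^\ast\end{pmatrix}
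\end{align}
is a generalized complex structure.

\begin{defn}
A \textsl{gauge form} is a closed real $2$--form $F$ with $D(F)=0$. A real $2$--form is \textsl{positive} if $F(X,IX)>0$ for all $X\neq0$.
\end{defn}

\noindent For a gauge form, $J$ is a complex structure for which $Q$ is again the real part of a holomorphic Poisson structure. Positive gauge forms correspond bijectively to generalized K\"ahler structures of symplectic type with $I_+=I$ and Poisson tensor $Q$ (see \cite{GuBr}, \cite{GuHam}, \cite[Section 2.2]{ASU}), through
\begin{align*}
I_-=J=-F^{-1}I^\ast F,\qquad g=-\tfrac12F(I+J),\qquad\omega_+=F^{1,1}.
\end{align*}
Gauge forms restrict to gauge forms on complex Poisson submanifolds.

We next recall the deformations used in \cite{HiDP,GuBr,CG2,LD}, written so that $I$ stays fixed. Call $(\eta,V)$ an \textsl{admissible pair} if $\eta$ is a closed real $(1,1)$--form and $V$ is a vector field with $\mcL_VQ=0$ and $\mcL_VI=-Q\eta$. For a smooth family of admissible pairs, the equation
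\begin{align}\label{deform}
\dot F_s=\eta_s+\mcL_{V_s}F_s
\end{align}
has the solution $F_s=(\varphi_s)_\ast\big(F_0+\int_0^s\varphi_r^\ast\eta_r\,dr\big)$, where $\varphi_s$ is the flow of $-V_s$. For any initial $2$--form, differentiating the definitions gives
\begin{align}\label{transport}
\dot D=\mcL_VD,\qquad\dot J=\mcL_VJ.
\end{align}
In particular gauge forms remain gauge forms.

A \textsl{potential} is a real function $u$, smooth on a dense open set, such that $dd^cu$ and $Qdu$ extend smoothly. The pair $(dd^cu,Qdu)$ is then admissible \cite[Section 3]{LD}. Since $J^\ast=I^\ast-FQ$, for gauge forms equation (\ref{deform}) becomes
\begin{align*}
\dot F_s=dd^c_{J_s}u_s,\qquad\text{where } d^c_Ju=-J^\ast du.
\end{align*}
We write $F_s=\Phi^u_s(F_0)$ and call this the \textsl{deformation with potentials} $u_s$. By (\ref{transport}), deformations compose according to
\begin{align}\label{compose}
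\Phi^{u'}_s\Phi^u_s=\Phi^{u''}_s,\qquad u''_s=u'_s+(\varphi'_s)_\ast u_s,
\end{align}
where $\varphi'_s$ is the flow of $-Qdu'_s$.

\section{A flow of bi-Hermitian structures on projective space}\label{sec:flow}

In this section $Q$ is an arbitrary Poisson tensor as above on $\mbP^m$. We let $\omega_0$ be the Fubini--Study form with $\Ric(\omega_0)=\omega_0$, and $h_0$ its Hermitian metric. We will prove the following.

\begin{thm}\label{shrink}
Let $(\omega_0,V_0)$ be an admissible pair and $F_0$ a positive gauge form on $\mbP^m$. There is a smooth family of gauge forms $F_s$, $0\le s\le1$, starting at $F_0$ and satisfying
\begin{align}\label{path}
\dot F_s=-k(s)\big(\omega_0+\mcL_{V_0}F_s\big)+dd^c_{J_s}f_s
\end{align}
with smooth $k\ge0$ and $f$, such that $F_s$ is positive for $s<1$, $F_1=0$, and $-\dot F_1$ is positive.
\end{thm}

\noindent The family has three pieces. The pluriclosed flow makes the cohomology class small. A twisted version of that flow, which fixes the class, makes the form itself small and of bounded geometry. Hodge theory then connects the result to zero.

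\subsection{The evolution equations}

Let $F$ be a closed positive $2$--form, with $\omega=F^{1,1}$, $\beta=F^{2,0}$ and Hermitian metric $g$. Lemma \ref{bismut} applies, and $\Psi$ takes $g$ to the Hermitian metric
\begin{align*}
G(X+\xi)=|X|_g^2+|\xi-\iota_X\beta|^2_g
\end{align*}
on $T^{1,0}\oplus\Lambda^{1,0}$, and $\nabla^-$ to the Chern connection of $G$. For a real $2$--form $\eta$ write $\eta[W]:=-i\eta(W,\bar W)$. Differentiating the formula for $G$ shows that a variation of $F$ induces the variation
\begin{align}\label{varG}
\dot G(\Psi W)=\dot F[W].
\end{align}
Let $\rho$ be the Bismut--Ricci form of $(g,I)$, that is, $i$ times the curvature of $\nabla^+$ on $\det T^{1,0}$. Because the torsion is closed, $g(R^-(A,B)A',B')=g(R^+(A',B')A,B)$ \cite{Bi}. So the $g$--trace of the curvature of $G$, evaluated on $\Psi W$, equals $\rho[W]$. In a holomorphic frame, the variation $\dot F=-\rho$ therefore induces
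\begin{align}\label{hym}
\dot G=g^{j\bar k}\big(\partial_j\partial_{\bar k}G-\partial_jG\,G^{-1}\partial_{\bar k}G\big).
\end{align}
This is the form of the pluriclosed flow given in \cite{GJS}.

Let $h$ be the restriction of $G$ to $T^{1,0}$, and put $Q_F:=IF^{-1}+F^{-1}I^\ast$, so that $D=F(Q_F-Q)F$. The almost complex structure $-F^{-1}I^\ast F=I-Q_FF$ is $g$--orthogonal. Its eigenbundles are mapped by $\Psi$ to $T^{1,0}$ and to the graph of $-\frac i2Q_F$. Hence $F$ is a gauge form exactly when $T^{1,0}$ is $G$--orthogonal to the holomorphic subbundle
\begin{align*}
\Gamma:=\{-\tfrac i2Q\xi+\xi\ |\ \xi\in\Lambda^{1,0}\}.
\end{align*}

Suppose now that this holds. For $X\in T^{1,0}$ write $\hat X:=\Psi^{-1}X=X+\bar Y$ with $Y\in T^{1,0}$. Then $J\hat X=i\hat X$, which gives
\begin{align}\label{hat}
F\hat X=ih(X,\cdot),\qquad\bar Y=-\tfrac12Q\,h(X,\cdot).
\end{align}
Thus $G$ is the sum of $h$ and of the dual metric on $\Gamma\cong\Lambda^{1,0}$, and $F$ is a smooth pointwise function of $h$ and $Q$. If $X_a$ is an $h$--orthonormal frame, then the $\hat X_a$ and their conjugates are $g$--orthonormal, so
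\begin{align}\label{ginv}
g^{j\bar k}=\sum_a\big(X_a^j\bar X_a^k+Y_a^j\bar Y_a^k\big).
\end{align}
We put $S:=\tr_{h_0}h$ and $\psi:=\log(\det h/\det h_0)$. By (\ref{hat}) and (\ref{ginv}),
\begin{align}\label{compare}
|Y|_{h_0}\le CS|X|_{h_0},\qquad h^{-1}\le g^{-1}\le h^{-1}+CSh_0^{-1}.
\end{align}

For a volume form $\mu$, let $\Ric_I(\mu)$ and $\Ric_J(\mu)$ be its Ricci forms for the two complex structures. Define $v_\mu(f):=\frac12\dv_\mu(Qdf)$. This is a multiple of the modular vector field of $Q$, so $\dv_\mu v_\mu=0$. Identities close to the next one appear in \cite[Section 2.3]{ASU}.

\begin{lem}\label{ricci}
Let $v$ be the vector field $v_\mu$ for the volume form of $\omega_0$. Then $(\omega_0,v)$ is admissible, and every positive gauge form satisfies
\begin{align}\label{rho}
\rho=\omega_0+\mcL_vF-\tfrac12dd^c_J\psi.
\end{align}
\end{lem}

\begin{proof}
Interchange the roles of $I$ and $J$ in the discussion above. The projection $T^{1,0}_I\to T^{1,0}_J$ takes $g$ to a metric $h'$ and $\nabla^+$ to its Chern connection. This projection is the adjoint of the projection $T^{1,0}_J\to T^{1,0}_I$ that defines $h$. So $h$ and $h'$ have the same volume form $\mu_h$, and $\rho=\Ric_J(\mu_h)$. It remains to show, for every $\mu$, that $(\Ric_I(\mu),v_\mu)$ is admissible and
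\begin{align}\label{ricJ}
\Ric_J(\mu)=\Ric_I(\mu)+\mcL_{v_\mu}F.
\end{align}
Multiplying $\mu$ by $e^\phi$ adds $-\frac12(dd^c\phi,Qd\phi)$ to the pair, and $-\frac12dd^c_J\phi$ to both sides of (\ref{ricJ}). We may thus work locally, with $\mu$ a constant multiple of $\Omega\wedge\bar\Omega$ for a holomorphic volume form $\Omega$. Then $v_\mu=-i(Z-\bar Z)$, where $Z(f)=\frac i2\dv_\Omega(\sigma df)$. As $Z$ is a holomorphic Poisson vector field, $(0,v_\mu)$ is admissible.

Let $\varrho$ be the pure spinor of $T^{0,1}\oplus\{\frac i2Q\xi+\xi\ |\ \xi\in\Lambda^{1,0}\}$ whose component of highest degree is $\Omega$. It satisfies $d\varrho=\iota_Z\varrho$. The map $X+\xi\mapsto X+\xi+FX$ takes this Dirac structure to the corresponding one for $J$. So the component of highest degree of $\varrho'=e^{-F}\wedge\varrho$ is an $(m,0)$--form $\Omega'$ for $J$. Invariance of the Chevalley pairing gives $\Omega'\wedge\bar\Omega'=\Omega\wedge\bar\Omega$. The part of degree $m+1$ of $d\varrho'=\iota_Z\varrho'+FZ\wedge\varrho'$ is $d\Omega'=FZ\wedge\Omega'$, and $FZ$ has type $(0,1)$ for $J$. In the unitary frame $\Omega'$ the Chern connection of the canonical bundle of $J$ is therefore $F(Z-\bar Z)$. This gives $\Ric_J(\mu)=-i\,d\big(F(Z-\bar Z)\big)=\mcL_{v_\mu}F$.
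\end{proof}

For $\kappa\in\{0,1\}$ we consider the flow of closed positive forms
\begin{align}\label{flow}
\partial_tF=-\rho+\kappa(\omega_0+d\iota_vF),
\end{align}
and the operator $\Box:=\partial_t-g^{j\bar k}\partial_j\partial_{\bar k}-\kappa v$. For $\kappa=0$ this is the pluriclosed flow, which is known to preserve generalized K\"ahler structures of symplectic type \cite{ST,ASU}.

\begin{lem}\label{evolution}
The flow (\ref{flow}) has a short time solution, and it preserves gauge forms. Along a solution by gauge forms,
\begin{align}\label{schwarz}
\Box\log S\le-c_0e^{-\psi/m}+\kappa C_0(S^{-1}+S),
\end{align}
where $c_0,C_0>0$ depend only on $m$ and $Q$. If $\kappa=1$, then $\Box\psi=0$.
\end{lem}

\begin{proof}
The right-hand side of (\ref{flow}) is always closed. By (\ref{hym}), its principal symbol on the kernel of the symbol of $d$ is that of a Laplacian. Short time existence follows from Hamilton's theorem on evolution equations with an integrability condition \cite[Theorem 5.1]{Ha}.

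Let $G'$ be the off-diagonal block of $G$ with respect to $T^{1,0}\oplus\Gamma$. It is given by $\frac i2h((Q_F-Q)\cdot,\cdot)$, so $G'$ and $D$ are related by linear maps that depend smoothly on $F$. By (\ref{hym}), the term $-\rho$ contributes $g^{j\bar k}\partial_j\partial_{\bar k}G'+O(|G'|+|\nabla G'|)$ to $\partial_tG'$. By (\ref{transport}), the other term contributes $O(|G'|+|\nabla G'|)$. The maximum principle for $|G'|^2$ shows that $G'=0$ is preserved.

For gauge forms, $-\rho$ contributes to $\partial_th$ the expression (\ref{hym}) with $h$ in place of $G$. To find the other contribution, let $\nabla^0$ be the Levi-Civita connection of $\omega_0$. By (\ref{varG}) and (\ref{hat}),
\begin{align*}
(\mcL_vF)[\hat X]=(\nabla^0_vh)(X,\bar X)+2\,\mathrm{Re}\,h\big(\nabla^0_Xv^{1,0}+\db_{\bar Y}v^{1,0},\bar X\big).
\end{align*}
The equation $\mcL_vI=-Q\omega_0$ says that $\db_{\bar Y}v^{1,0}=\frac i2Q\omega_0\bar Y$. With (\ref{hat}) this gives $h(\db_{\bar Y}v^{1,0},\bar X)=|Y|^2_{h_0}$. Since $\omega_0[\hat X]=|X|_{h_0}^2-|Y|_{h_0}^2$, we obtain
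\begin{align}\label{twist}
(\omega_0+\mcL_vF)[\hat X]=|X|^2_{h_0}+|Y|^2_{h_0}+(\nabla^0_vh)(X,\bar X)+2\,\mathrm{Re}\,h(\nabla^0_Xv^{1,0},\bar X).
\end{align}
By (\ref{ginv}) and $\dv v=0$, the $h$--trace of (\ref{twist}) is $\tr_gh_0+v(\psi)$. The $h$--trace of the contribution of $-\rho$ is $g^{j\bar k}\partial_j\partial_{\bar k}\psi-\tr_gh_0$. Hence $\Box\psi=0$ for $\kappa=1$.

Finally, $S$ is the squared norm of the identity, viewed as a holomorphic map $(T^{1,0},h_0)\to(T^{1,0},h)$. In the Bochner inequality for $g^{j\bar k}\partial_j\partial_{\bar k}\log S$, the curvature of $h$ cancels the contribution of $-\rho$ to $\partial_t\log S$. The curvature of $h_0$ contributes at least $c\tr_gh_0$ with $c>0$, because its bisectional curvature is positive. We have $\tr_gh_0\ge\tr_hh_0\ge me^{-\psi/m}$. By (\ref{compare}), the $h_0$--trace of (\ref{twist}) is at most $v(S)+C_0(1+S^2)$. This proves (\ref{schwarz}).
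\end{proof}

The next proof is the Evans--Krylov argument. The idea of applying it to a matrix of determinant one is due to Streets and Warren \cite{SW}.

\begin{lem}\label{regular}
Let $0<\lambda\le1$, and let $F_t$, $0\le t<T$, be a solution by gauge forms of (\ref{flow}) for the Poisson tensor $\lambda Q$. Suppose that $A^{-1}h_0\le h\le Ah_0$. Then for $t\ge t_0>0$ the $C^k$--norm of $F_t$ is bounded in terms of $A,k,t_0,m$ and $Q$.
\end{lem}

\begin{proof}
By (\ref{compare}), $\Box$ is uniformly parabolic. Take a holomorphic frame of $T^{1,0}$ and the dual frame of $\Gamma$. Then $\det G=1$, and
\begin{align}\label{system}
\Box G=-g^{j\bar k}\partial_jG\,G^{-1}\partial_{\bar k}G+\Xi,
\end{align}
where $\Xi$ is a smooth function of the point, of $h$ and of $\lambda$. So $\Box G(e,\bar e)\le C$ for every constant unit vector $e$.

As in \cite[Lemma 17.13]{GT}, write $G^{-1}=\sum_ab_a\,e_a\otimes\bar e_a$ with $C^{-1}\le b_a\le C$. Here the $e_a$ are finitely many fixed unit vectors such that the $e_a\otimes\bar e_a$ span the Hermitian matrices. Put $w_a=G(e_a,\bar e_a)$. For any two points $x,y$ of space-time, the inequality between the arithmetic and geometric means gives
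\begin{align*}
\sum_ab_a(y)\big(w_a(x)-w_a(y)\big)=\tr\big(G(y)^{-1}G(x)\big)-2m\ge0.
\end{align*}
Let $M_a(r)$ be the supremum of $w_a$ on a parabolic cylinder of radius $r$, and $o(r)$ the sum of the oscillations of the $w_a$ there. The last inequality implies $o(4r)\le C\sum_a(M_a(4r)-w_a(y))$ for every $y$ in the cylinder of radius $4r$. The weak Harnack inequality \cite[Chapter VII]{Li} for the functions $M_a(4r)-w_a$ now gives $o(4r)\le C(o(4r)-o(r)+r^2)$. By iteration, $G$ satisfies a H\"older estimate.

The diagonal system (\ref{system}) thus has H\"older coefficients. On small cylinders its quadratic term is absorbed in the interior $L^p$--estimates, because $\|\nabla G\|^2_{2p}$ is at most $C(\osc G)\|\nabla^2G\|_p$ plus terms of lower order. Schauder estimates give the higher derivatives.
\end{proof}

\subsection{Shrinking to zero}

The next lemma uses the Hodge theoretic method of \cite{HiDef} and \cite{GuHam}.

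\begin{lem}\label{small}
For every $C_1$ there is a $\lambda_0>0$ such that Theorem \ref{shrink} holds for all gauge forms $F$ with $\|F\|_{C^2}\le C_1\lambda$ and $F^{1,1}\ge C_1^{-1}\lambda\omega_0$ for some $0<\lambda\le\lambda_0$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the $C^{1,1/2}$--norm, and $\mathbb G$ the Green operator of the $\db$--Laplacian of $\omega_0$. Define a bounded quadratic map on real $2$--forms by
\begin{align*}
B(F):=d(\gamma+\bar\gamma),\qquad\gamma=\tfrac i2\db^\ast\mathbb G(FQF)^{0,2}.
\end{align*}
For the given $F$, the form $F^{0,2}=\frac i2(FQF)^{0,2}$ is $\db$--closed. It equals $\db\gamma$, since $H^{0,2}(\mbP^m)=0$. So $\eta:=F-B(F)$ is a closed $(1,1)$--form, and $\eta=F+O(\lambda^2)$.

For small $\lambda$ and $0\le r\le1$, the equation $K_r=r\eta+B(K_r)$ has a unique small solution, and $K_1=F$. It depends smoothly on $r$ and on the point, because the corresponding $\gamma$ solves a quasilinear elliptic system. As $K_r=r\eta+O(r^2\lambda^2)$, it is positive for $r>0$, and $\partial_rK_r|_{r=0}=\eta$ is positive.

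We claim that $D=D(K_r)$ vanishes. By construction $\db^\ast D^{0,2}=0$. Since (\ref{matrix}) is a generalized complex structure, \cite[Proposition 2.2]{Cr} gives $DJ=J^\ast D$ and
\begin{align*}
d(DJ)(X,Y,Z)=dD(JX,Y,Z)+dD(X,JY,Z)+dD(X,Y,JZ).
\end{align*}
Here $\|J-I\|\le C\lambda$. The first identity yields $\|D^{1,1}\|\le C\lambda\|D\|$. The $(0,3)$--part of the second reads $-i\db D^{0,2}=-3i\db D^{0,2}$, up to an error of $C^{0,1/2}$--norm at most $C\lambda\|D\|$. The elliptic estimate for $\db+\db^\ast$ on $(0,2)$--forms then gives $\|D\|\le C\lambda\|D\|$. So $D=0$ for small $\lambda$.

Put $F_s=K_{1-s}$ and write $[F]=k[\omega_0]$, with $k>0$. The form $\dot F_s+k(\omega_0+\mcL_{V_0}F_s)$ is exact. It has type $(1,1)$ for $J_s$ by (\ref{expand}), because both summands are tangent to families of gauge forms. As $J_s$ is close to $I$, we have $H^{0,1}(\mbP^m,J_s)=0$. So the form equals $dd^c_{J_s}f_s$ for a unique $f_s$ of mean zero, which is smooth in $s$ by elliptic theory.
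\end{proof}

\begin{proof}[Proof of Theorem \ref{shrink}]
\textsl{Step 1.} Streets \cite[Theorem 1.1]{St} proved the following: on a compact K\"ahler manifold, the flow $\partial_t\omega=-\rho^{1,1}$ starting at any pluriclosed metric exists smoothly for as long as the Aeppli class $[\omega]-t[\rho]$ contains a pluriclosed metric. Write $[F_0]=a_0[\omega_0]$, with $a_0>0$. Then $F_t=F_0-\int_0^t\rho$ solves (\ref{flow}) with $\kappa=0$ for $0\le t<a_0$. By Lemma \ref{evolution} it consists of gauge forms, and $S$ stays bounded.

The vector field $v-V_0$ preserves $I$ and $Q$. Pull $F_t$ back by its flow. By (\ref{rho}) the new family satisfies (\ref{path}) with $k=1$ and $f=\psi/2$, and $S$ is still bounded, say by $A\ge1$. So for every small $a>0$ we reach a positive gauge form in the class $a[\omega_0]$ with $S\le A$, where $A$ does not depend on $a$.

\textsl{Step 2.} From this form run (\ref{flow}) with $\kappa=1$. By (\ref{rho}) the solution satisfies (\ref{path}) with $k=0$, so its class is constant. The function $\psi$ stays between its initial extrema. By Lemma \ref{regular} the solution therefore exists as long as $S$ is bounded. By (\ref{schwarz}) there is a $\delta>0$, independent of $a$, such that $S\le2A$ for $t\le\delta$.

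Fix $K$ with $c_0e^{(K-1)/m}\ge8C_0A$. For $t\le\delta$, on the set where $\psi\ge-K$, both $h$ and $g$ are equivalent to $h_0$ with constants independent of $a$, by (\ref{compare}). The integral $\int\omega\wedge\omega_0^{m-1}$ is a fixed multiple of $a$, so this set has measure $O(a)$. The $C^2$--function $\phi=\max(\psi+K,0)^3$ is bounded independently of $a$ and satisfies $\Box\phi\le0$. This inequality persists if we replace $g$ by $h_0$ on the set where $\psi<-K$, which makes the operator uniformly parabolic with constants independent of $a$. The local maximum principle for operators with measurable coefficients \cite[Chapter VII]{Li} gives
\begin{align*}
\sup_{t=\delta}\phi\le C\|\phi\|_{L^1(\mbP^m\times[0,\delta])}=O(a).
\end{align*}
Choose $a$ so small that $\psi\le1-K$ at $t=\delta$. This bound then holds at all later times, and it makes the right-hand side of (\ref{schwarz}) negative when $S=2A$. So $S\le2A$ is preserved, and the solution exists for all time.

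\textsl{Step 3.} The operator $\Box$ is now parabolic uniformly in time, with constants that may depend on $a$. By the Krylov--Safonov Harnack inequality, $\psi$ converges uniformly to a constant $m\log\lambda$, where $0<\lambda\le e^{(1-K)/m}$. For large $t$, (\ref{schwarz}) and the choice of $K$ give
\begin{align*}
\Box\log S\le-\frac{c_0}{2\lambda}+2C_0A+\frac{C_0}S\le-\frac{c_0}{4\lambda}+\frac{C_0}S.
\end{align*}
Eventually, then, $S\le8C_0\lambda/c_0$. Since $\det h/\det h_0\to\lambda^m$, the metric $h/\lambda$ is eventually equivalent to $h_0$ with constants that depend only on $m$ and $Q$.

The family $\lambda^{-1}F_{\lambda t}$ solves (\ref{flow}) for the Poisson tensor $\lambda Q$. By Lemma \ref{regular} and (\ref{compare}), for large $t$ the form $F_t$ satisfies the bounds of Lemma \ref{small}, with $C_1$ depending only on $m$ and $Q$. If $K$ was chosen large enough then $\lambda\le\min(1,\lambda_0)$, and that lemma applies. We concatenate the three families, reparametrized so as to be stationary near the two junctions.
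\end{proof}

\section{Blowing down submanifolds}\label{sec:down}

\subsection{Blow-downs and contractions}

Let $\pi:\tilde M\to M$ be the blow-up of a complex $n$--manifold along a compact connected submanifold $Y$ of codimension $l\ge2$. Let $E$ be the exceptional divisor, and denote both complex structures by $I$. Suppose that $\tilde M$ carries a generalized K\"ahler structure with $I_+=I$.

By Hartogs' theorem $Q$ descends to $M$. By Polishchuk \cite[Section 8]{Po} (see also \cite[Section 3.1]{BCD1}), $Y$ is then a Poisson submanifold, and each conormal Lie algebra is either Abelian or has a basis $f,e_1,\dots,e_{l-1}$ with $[f,e_j]=e_j$ and $[e_j,e_k]=0$. Moreover, $E$ is a Poisson submanifold if and only if $N^\ast Y$ is Abelian.

\begin{defn}
The structure \textsl{can be blown down} if for every neighborhood $U$ of $E$ there is a generalized K\"ahler structure on $M$ with $I_+=I$ whose pull-back agrees with the given structure outside $U$.
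\end{defn}

\begin{rem}\label{inside}
Suppose that the given structure is of symplectic type near $E$, and that $U$ is small. Then the structure on $M$ is given on a fixed neighborhood of $Y$ by a positive gauge form for $Q$. Indeed, its Poisson tensor is $Q$ by analytic continuation. The set where it is not of symplectic type meets each coordinate $l$--ball transverse to $Y$ in a compact set. This set is empty by Remark \ref{divisor}, because $l\ge2$.
\end{rem}

Until Section \ref{sec:point} we assume that $N^\ast Y$ is Abelian, and that the structure is given near $E$ by a positive gauge form $F$. Fix a smooth function $\tau$ on $\tilde M\setminus E$ such that $\tau-\log|w|^2$ is smooth for every local equation $w$ of $E$. Since $E$ is Poisson, $\tau$ is a potential, as observed in \cite{LD}. The vector field $Qd\tau$ preserves $\tau$, so it is tangent to $E$.

We will use potentials of the form $-k\tau+f$, with $k$ constant on $\tilde M$ and $f$ smooth. Their vector fields are tangent to the compact manifold $E$, so their deformations are defined near $E$ on any compact time interval. These deformations restrict to $E$, where they depend only on $k$ and $f|_E$. The function $d\tau(Qdf)=-df(Qd\tau)$ is smooth, so their flows change $\tau$ by smooth functions. Hence the coefficients of $\tau$ add under the composition (\ref{compose}).

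\begin{defn}
A \textsl{contraction} of $F$ is a deformation $F_s$, $0\le s\le1$, of $F_0=F$ with potentials $-k(s)\tau+f_s$ and $k\ge0$, such that
\begin{itemize}
\item[i)] $F_s$ is positive for $s<1$,
\item[ii)] $F_1=\pi^\ast F'$ for a positive gauge form $F'$,
\item[iii)] $-\dot F_1$ is positive on the fibers of $E\to Y$.
\end{itemize}
A contraction of $F|_E$ is defined in the same way, with $F'$ a form on $Y$.
\end{defn}

\noindent A contraction is the construction of \cite{LD} run backwards, with time dependent potentials and with no restriction on the time. If its potentials have compact support in $U$, then $F'$ glues to the given structure outside $U$ and defines a generalized K\"ahler structure on $M$. For this structure $Y$ is generalized Poisson for $\J_1$, since $I_-^\ast=I^\ast-F'Q$ equals $I^\ast$ on $N^\ast Y$.

\subsection{Descending the bi-Hermitian structure}

We first show that a gauge form which descends along $E$ can be corrected so that it descends near $E$. The linear version of this statement is the following.

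\begin{lem}\label{homog}
Let $N\to Y$ be a holomorphic vector bundle and $\pi_0:L\to N$ the blow-up of its zero section. Let $R$ be a smooth closed real $2$--form on $L$, homogeneous of degree $k\ge1$ under real dilations. Suppose that $R^{0,2}$ is the pull-back of a smooth form on $N$. Then $R=\pi_0^\ast d\alpha+dd^cu$, for a smooth real $1$--form $\alpha$ on $N$ and a smooth real function $u$ on $L$, both homogeneous of degree $k$.
\end{lem}

\begin{proof}
Contraction with the Euler field gives $R=d(\gamma+\bar\gamma)$, where $\gamma$ is a homogeneous $(0,1)$--form and $\db\gamma=R^{0,2}$. It suffices to write $\gamma=\pi_0^\ast\gamma'+\db f$ with $\gamma'$ and $f$ homogeneous, for then $\alpha=\gamma'+\bar\gamma'$ and $u=\mathrm{Im}f$ will do. Smooth homogeneous forms are polynomial along the fibers. So we may assume that $\lambda\in\C^\ast$ acts on $\gamma$ by $\lambda^a\bar\lambda^b$, with $a,b\ge0$ and $a+b=k$.

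Let $Z$ be the holomorphic Euler field. If $b>0$, Cartan's formula $b\gamma=\db\iota_{\bar Z}\gamma+\iota_{\bar Z}\db\gamma$ is the required decomposition.

If $b=0$, then $\gamma$ is a $(0,1)$--form on $\mbP(N)$ with values in $\mcO(k)$, and $\db\gamma$ comes from a form on $Y$ with values in $\mathrm{Sym}^kN^\ast$. So $\gamma$ is $\db$--closed on each fiber. As $H^1(\mbP^{l-1},\mcO(k))=0$, fiberwise Hodge theory gives a smooth $f$ such that $\gamma-\db f$ vanishes on vertical vectors. The contraction of $\db\gamma$ with any vertical vector is zero, so the coefficients of $\gamma-\db f$ are holomorphic along the fibers. It is therefore a form on $Y$ with values in $\mathrm{Sym}^kN^\ast$, hence a smooth form on $N$.
\end{proof}

\begin{lem}\label{descent}
Let $F$ be any gauge form near $E$ with $F|_E=\pi^\ast F_Y$, where $F_Y$ is a positive gauge form on $Y$. Then a deformation with smooth potentials vanishing on $E$ takes $F$, near $E$, to $\pi^\ast F'$ for a positive gauge form $F'$ near $Y$.
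\end{lem}

\begin{proof}
In holomorphic coordinates adapted to $Y$ or to $E$, give weight $1$ to the normal coordinates, their conjugates and the differentials of both. Give weight $-1$ to the dual vector fields. A tensor has \textsl{weight $\ge k$} if its Taylor series along the submanifold contains only terms of weight at least $k$. Its part of weight $k$ is then a homogeneous tensor on the normal bundle $N=NY$, respectively $L=NE$. Pulling back forms by $\pi$ respects weights, and on leading parts it is the injective map $\pi_0^\ast$.

Since $N^\ast Y$ is Abelian, $I$ and $Q$ have weight $\ge0$ on both $M$ and $\tilde M$. Let $I_0$ and $Q_0$ be their leading parts. The pull-back of $F_Y$ to $N$ is a gauge form for $(I_0,Q_0)$. The complex structure $J_0=I_0-Q_0F_Y$ is $\C^\ast$--invariant, covers a complex structure on $Y$, and equals $I_0$ on the fibers. So it makes $N$ a holomorphic vector bundle. The same formula on $L$ gives the complex structure of the blow-up of this bundle, and this is the leading part of $J=I-QF$.

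Let $u$ and $u'$ be time independent smooth potentials of weights $\ge1$ and $\ge k\ge1$. The difference $\delta_s=\Phi_s^{u+u'}F-\Phi_s^uF$ satisfies
\begin{align*}
\dot\delta=\mcL_{Qdu}\delta+dd^c_{J_s}u',
\end{align*}
where $J_s$ belongs to $\Phi_s^{u+u'}F$ and has leading part $J_0$. The vector field $Qdu$ has weight $\ge1$. So $\delta_1$ has weight $\ge k$, and its leading part is $dd^c_{J_0}$ of the leading part of $u'$.

Let $r$ be a smooth retraction of a neighborhood of $Y$ onto $Y$. We construct inductively a function $u$ and a $1$--form $\alpha$, both of weight $\ge1$, such that
\begin{align*}
R:=\Phi^u_1F-\pi^\ast K,\qquad K:=r^\ast F_Y+d\alpha,
\end{align*}
has weight $\ge k$. For $k=1$ take $u=0$ and $\alpha=0$. Given a solution for $k$, equation (\ref{expand}) shows that $\pi^\ast D(K)=D(\pi^\ast K)$ has weight $\ge k$, and hence so does $D(K)$. The parts of weight $k$ satisfy
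\begin{align*}
R_kJ_0+J_0^\ast R_k=-\pi_0^\ast D(K)_k.
\end{align*}
So the $(0,2)$--part of $R_k$ for $J_0$ comes from $N$. Lemma \ref{homog} gives $R_k=\pi_0^\ast d\alpha_k+dd^c_{J_0}u_k$. We subtract from $u$ a function with leading part $u_k$, and add to $\alpha$ a form with leading part $\alpha_k$. This solves the problem for $k+1$.

By Borel's lemma there are smooth $u$ and $\alpha$ for which $R$ vanishes to infinite order along $E$. Such a form is the pull-back of a smooth form on $M$, because the derivatives of $\pi^{-1}$ grow only polynomially near $Y$. Hence $\Phi_1^uF=\pi^\ast F''$ with $F''$ smooth. By continuity $F''$ is a gauge form, and $F''|_Y=F_Y$.

Finally, let $q$ be a smooth function on $M$ of weight $\ge2$ whose leading part is the square of a Hermitian norm on $N$. Then $Qdq$ vanishes to second order along $Y$. So on $TM|_Y$ we have $\Phi^q_aF''=F''+a\,dd^cq$, where $dd^cq$ is semipositive with kernel $TY$. For large $a$ the form $F'=\Phi^q_aF''$ is positive near $Y$.
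\end{proof}

\subsection{Cutting off the flow}

\begin{thm}\label{reduction}
Suppose that $N^\ast Y$ is Abelian and that the structure on $\tilde M$ is of symplectic type near $E$, with gauge form $F$. The following are equivalent:
\begin{itemize}
\item[i)] $F|_E$ has a contraction.
\item[ii)] For every neighborhood $U$ of $E$, $F$ has a contraction whose potentials have compact support in $U$.
\end{itemize}
If they hold, the structure can be blown down.
\end{thm}

\begin{proof}
Restriction to $E$ shows that $ii)$ implies $i)$, and we have already seen that $ii)$ gives a blow-down. Assume $i)$.

\textsl{Step 1: a contraction near $E$.} Extend the functions $f_s$ from $E$ to $\tilde M$. This gives a deformation $F_s$ of $F$ near $E$ which restricts to the given contraction. We modify it three times, using (\ref{compose}).

Integrating $-\dot F_1$ over a line in a fiber shows that $k(1)>0$, so $k>0$ on some interval $[1-2\delta,1]$. Choose a function $b$ with $b(0)=0$, $b'<0$ on $[0,1-2\delta]$ and $b=0$ on $[1-\delta,1]$. Replace $F_s$ by $\Phi^\tau_{\epsilon b(s)}F_s$. For small $\epsilon>0$ the restriction to $E$ is still a contraction, and now $k>0$ everywhere.

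Next compose with the deformation that Lemma \ref{descent} provides for $F_1$, reparametrized so as to be stationary near $s=0$ and $s=1$. This does not change the restriction to $E$, and now $F_1=\pi^\ast F'$ with $F'$ positive.

Let $g_s$ and $g'$ be the symmetric forms of $F_s^{1,1}$ and $(F')^{1,1}$, and fix a metric $\tilde g$ on $\tilde M$. Write $F_s=\pi^\ast F'+(1-s)\eta_s$. The form $\eta_1=-\dot F_1$ is positive on $\ker d\pi$, which is the kernel of $\pi^\ast g'$. So for some $\delta'>0$ the forms $\pi^\ast F'+\delta'\eta_s$ are uniformly positive near $E$ for $s$ near $1$. Taking convex combinations with $\pi^\ast F'$ gives
\begin{align}\label{endpoint}
g_s\ge c\big(\pi^\ast g'+(1-s)\tilde g\big)
\end{align}
on a fixed neighborhood of $E$, for $s$ near $1$. For $s$ near $0$ the form $F_s$ is positive near $E$ by continuity.

For the remaining values of $s$ we only know positivity on $TE$. The function $e^\tau$ is smooth and $Qde^\tau$ vanishes to second order along $E$. So on $T\tilde M|_E$ the operator $\Phi_a^{e^\tau}$ adds $a\,dd^ce^\tau$, which is semipositive with kernel $TE$. Replace $F_s$ by $\Phi^{e^\tau}_{a(s)}F_s$, where $a\ge0$ vanishes near $0$ and $1$ and is large on the remaining values.

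After a reparametrization we have gauge forms $F_\theta$, $0\le\theta\le T$, on a relatively compact neighborhood $W\subset U$ of $E$, with
\begin{align*}
F_0=F,\qquad F_T=\pi^\ast F',\qquad\partial_\theta F_\theta=d(J_\theta^\ast d\tau_\theta).
\end{align*}
Here $\tau_\theta-\tau$ is smooth on $\overline W\times[0,T]$. The form $F_\theta$ is positive on $\overline W$, except on $E$ when $\theta=T$. By (\ref{endpoint}) and compactness, $|F_\theta|_{g_\theta}$ is bounded. The vector fields $Qd\tau_\theta$ are smooth, so
\begin{align}\label{bound}
|F_\theta Qd\tau_\theta|_{g_\theta}\le C\qquad\text{on }(W\setminus E)\times[0,T].
\end{align}

\textsl{Step 2: the neck.} We now let $\theta$ depend on the point. Let $\chi:\R\to[0,T]$ be smooth, with $-\epsilon\le\chi'\le0$, equal to $T$ near $-\infty$ and to $0$ on $[-R,\infty)$. For $s\in[0,1]$ and $x\in W\setminus E$ define $\theta=\theta_s(x)$ by
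\begin{align*}
\theta=s\chi(\tau_\theta(x)).
\end{align*}
If $\epsilon|\partial_\theta\tau_\theta|\le\frac12$, this has a unique solution, which is smooth in $(s,x)$. It equals $sT$ near $E$, and for large $R$ it vanishes outside a compact subset of $W$. Let $y$ and $\xi$ be the values of $\tau_\theta$ and $d\tau_\theta$ at $\theta=\theta_s(x)$, and put $q=1-s\chi'(y)\partial_\theta\tau_\theta\ge\frac12$. Implicit differentiation gives
\begin{align}\label{implicit}
dy=\xi/q,\qquad\partial_s\theta_s=\chi(y)/q,\qquad d\theta_s=-\nu\xi,\qquad\text{with }0\le\nu:=-s\chi'(y)/q\le2\epsilon.
\end{align}

The form $F_\theta+d\theta\wedge J_\theta^\ast d\tau_\theta$ on $(W\setminus E)\times[0,T]$ is closed. Its pull-back to the graph of $\theta_s$ is the closed form
\begin{align*}
\hat F_s=F_\theta+\eta,\qquad\eta:=-\nu\,\xi\wedge J_\theta^\ast\xi.
\end{align*}
This equals $F_{sT}$ near $E$ and $F$ outside a compact subset of $W$, so it extends smoothly.

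The form $\eta$ has type $(1,1)$ for $J_\theta$. Since $QJ_\theta^\ast$ is skew, $Q$ vanishes on the plane spanned by $\xi$ and $J_\theta^\ast\xi$. Hence $\eta Q\xi=0$ and $\eta Q\eta=0$. By (\ref{expand}), $\hat F_s$ is a gauge form.

To check positivity, write $J_\theta^\ast\xi=I^\ast\xi-\zeta$ with $\zeta=F_\theta Q\xi$. Then
\begin{align*}
\eta(X,IX)=\nu\big(\xi(X)^2+\xi(IX)^2+\xi(X)\zeta(IX)-\xi(IX)\zeta(X)\big)\ge-\tfrac\nu4|\zeta|^2_{g_\theta}|X|^2_{g_\theta}.
\end{align*}
By (\ref{bound}), for small $\epsilon$ we get $\hat F_s(X,IX)\ge\frac12|X|_{g_\theta}^2$ on $W\setminus E$. So $\hat F_s$ is positive for $s<1$, and $\hat F_1$ is the pull-back of a positive gauge form.

It remains to find the potentials. The complex structure $\hat J$ of $\hat F_s$ satisfies $\hat J^\ast\xi=J_\theta^\ast\xi$, because $\eta Q\xi=0$. Cartan's formula and (\ref{implicit}) give
\begin{align*}
\partial_s\hat F_s=d\big(\partial_s\theta_s\,J_\theta^\ast\xi\big)=d\big(\chi(y)\hat J^\ast dy\big)=dd^c_{\hat J}u_s,\qquad u_s:=\int_y^\infty\chi.
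\end{align*}
The function $u_s$ has compact support in $W$, and near $E$ it equals $-T\tau_{sT}$ plus a constant. So $\hat F_s$ is the required contraction.
\end{proof}

For K\"ahler manifolds the following criterion can be obtained by gluing plurisubharmonic functions, cf.\ \cite[Proposition 3.3]{DP}. Here $Q$ need not vanish away from $E$.

\begin{cor}\label{kahler}
Suppose that $I_+=I_-$ along $E$, so that $\omega_+|_E$ is a K\"ahler form. Write its class as $\pi^\ast\alpha+k[dd^c\tau]$, with $\alpha\in H^2(Y,\R)$ and $k\in\R$. Then the structure can be blown down if and only if $\alpha$ is a K\"ahler class.
\end{cor}

\begin{proof}
The structure is of symplectic type near $E$, and $Q$ vanishes along $E$ and along $Y$. So $E$ is Poisson, $N^\ast Y$ is Abelian, and $F|_E=\omega_+|_E$. Integration over a line in a fiber gives $k>0$.

Let $\omega_Y\in\alpha$ be a K\"ahler form and put $F_s=(1-s)F|_E+s\pi^\ast\omega_Y$. The form $\dot F_s+k(dd^c\tau+\mcL_{Qd\tau}F_s)$ on $E$ is exact and of type $(1,1)$, so it equals $dd^cf_s$. Thus $F_s$ is a contraction of $F|_E$, and Theorem \ref{reduction} applies.

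Conversely, let $F'$ be the gauge form of a blow-down, as in Remark \ref{inside}. The closed form $\pi^\ast F'-F$ has compact support in a tubular neighborhood of $E$. Its class is a multiple of the Thom class, so it restricts on $E$ to a multiple of $[dd^c\tau]$. Hence the K\"ahler form $F'|_Y$ represents $\alpha$.
\end{proof}

\subsection{Blowing down to a point}\label{sec:point}

Let $Y=\{x\}$ be a point. We now make no assumption on the structure on $\tilde M$.

\begin{lem}\label{type}
After possibly replacing $I_-$ by $-I_-$, the structure is of symplectic type near $E$.
\end{lem}

\begin{proof}
Along $E$ the sheaf $\Omega^2_{\tilde M}$ has a filtration with quotients $\Omega^2_E(k)$, $k\ge0$, and $\Omega^1_E(k)$, $k\ge1$. These have no first cohomology by Bott's formula. So $R^1\pi_\ast\Omega^2_{\tilde M}=0$ by the theorem on formal functions. Hence near $E$ there is a form $\beta$ with $\partial\omega_++\db\beta=0$.

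By Lemma \ref{bismut}, the projection onto the $(+i)$--eigenbundle of $I_-$ becomes a holomorphic idempotent $P=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $T^{1,0}\oplus\Lambda^{1,0}$. Its blocks define holomorphic tensors $a',b',c',d'$ on a punctured neighborhood of $x$, which extend over $x$. By continuity $d\pi\,a=a'\,d\pi$ and $b'=d\pi\,b\,d\pi^\ast$. The image of $d\pi$ at a point of $E$ is the corresponding line in $T_xM$. So $a'(x)$ preserves every line, and the image of $b'(x)$ lies in every line. Thus $a'(x)$ is a scalar and $b'(x)=0$. From $(a')^2+b'c'=a'$, the scalar is $0$ or $1$.

Changing the sign of $I_-$ replaces $P$ by $1-P$, so we may assume that the scalar is $1$. Then $\det a=\pi^\ast\det a'$ has no zeros near $E$. The image of $P$ therefore projects onto $T^{1,0}$, and Remark \ref{divisor} finishes the proof.
\end{proof}

\begin{prop}\label{obstruction}
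If $T_x^\ast M$ is not Abelian, the structure cannot be blown down.
\end{prop}

\begin{proof}
By Lemma \ref{type} we may assume that it is given near $E$ by a positive gauge form $F$. Let $t>0$ be the integral of $F$ over a line in $E$.

By the description of the conormal Lie algebra, there are coordinates $(w,z_1,\dots,z_{n-1})$ centered at $x$ in which the holomorphic vector field $Z=Qdw$ has linear part $\sum z_j\partial_{z_j}$. We have $Z(w)=0$. After replacing $z_j$ by $Z(z_j)$, we may therefore assume that $Z$ vanishes on $\{z=0\}$. Put $\xi:=\partial\log|z|^2$. This form is locally integrable, $-i\,d\xi$ is a positive current, and $\mathrm{Re}\,\xi(Z)\ge\frac12$ near $x$.

Suppose that the structure can be blown down. By Remark \ref{inside}, for every small $\epsilon$ there is a positive gauge form $F'$ near $x$ that equals $F$ outside a compact subset of the ball $B_\epsilon$. The form $\pi^\ast F'-F$ has compact support and integral $-t$ over a line in $E$, so it represents $t$ times the Thom class of $E$. Hence
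\begin{align}\label{volume}
\int_{B_\epsilon}(F')^n=\int_{\pi^{-1}B_\epsilon}F^n+t\int_EF^{n-1}\ge t^n.
\end{align}

On the other hand, $Q=I(F')^{-1}+(F')^{-1}I^\ast$ gives $\xi(Z)=2i\,\xi((F')^{-1}dw)$. So, with a fixed sign,
\begin{align}\label{identity}
\xi(Z)\,(F')^n=\pm2in\,dw\wedge\xi\wedge(F')^{n-1}.
\end{align}
Let $\chi$ be a cutoff function equal to $1$ on $B_\epsilon$ and supported in $B_{2\epsilon}$, with $|d\chi|\le C/\epsilon$. On the support of $d\chi$ we have $F'=F=O(\epsilon^{-2})$ in the Euclidean norm, because $F$ is smooth on $\tilde M$. Since $|\xi|\le C/|z|$, it follows that
\begin{align*}
\int\big|d\chi\wedge\xi\wedge(F')^{n-1}\big|\le C,
\end{align*}
with $C$ independent of $\epsilon$ and $F'$. The measure $-i\,d\xi\wedge(F')^{n-1}$ is positive, because $(F')^{n-1}$ is a positive volume form on every complex hyperplane. By Stokes' theorem, the integral of $\chi$ against this measure is at most $C$. A second application of Stokes' theorem, together with $|w|\le2\epsilon$, gives
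\begin{align*}
\Big|\int\chi\,dw\wedge\xi\wedge(F')^{n-1}\Big|=\Big|\int w\,\big(d\chi\wedge\xi+\chi\,d\xi\big)\wedge(F')^{n-1}\Big|\le4C\epsilon.
\end{align*}
By (\ref{identity}), $\int_{B_\epsilon}(F')^n\le16nC\epsilon$. For small $\epsilon$ this contradicts (\ref{volume}).
\end{proof}

\begin{thm}\label{main}
Let $(\tilde M,g,I_+,I_-)$ be a generalized K\"ahler manifold, not necessarily compact. Suppose that $(\tilde M,I_+)$ is the blow-up of a complex manifold $M$ of dimension $n\ge2$ at a point $x$, with exceptional divisor $E$. The following are equivalent:
\begin{itemize}
\item[i)] The structure can be blown down.
\item[ii)] The conormal Lie algebra $T_x^\ast M$ is Abelian.
\item[iii)] $E$ is a generalized Poisson submanifold for $\J_1$ or for $\J_2$.
\end{itemize}
If they hold then, after possibly interchanging $\J_1$ and $\J_2$, the structure has a contraction supported in any given neighborhood of $E$. The point $x$ lies in the complex locus of the resulting structure on $M$.
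\end{thm}

\begin{proof}
By Lemma \ref{type} we may assume that the structure is given near $E$ by a positive gauge form $F$. Condition $iii)$ implies that $E$ is Poisson for $Q$, which is $ii)$. Conversely, if $Q$ vanishes on $N^\ast E$, then $I_-^\ast=I^\ast-FQ$ agrees with $I^\ast$ there, which is $iii)$. Proposition \ref{obstruction} shows that $i)$ implies $ii)$.

Assume $ii)$, and take $\tau=\log|z|^2$ near $E$, for holomorphic coordinates $z$ centered at $x$. The restriction of $\frac n2(dd^c\tau,Qd\tau)$ to $E=\mbP^{n-1}$ is an admissible pair $(\omega_0,V_0)$ as in Theorem \ref{shrink}. That theorem gives a contraction of $F|_E$. Theorem \ref{reduction} then gives $i)$ and the contraction of $F$. Finally $I_-=I-QF'$ equals $I$ at $x$, since $Q$ vanishes there.
\end{proof}

Combined with the Abelian case of \cite[Theorem 4.5]{LD}, this gives the following equivalence.

\begin{cor}
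Let $(M,I,Q)$ be a holomorphic Poisson manifold, and $x$ a point where $Q$ vanishes to at least second order. The blow-up at $x$ carries a generalized K\"ahler structure with $I_+=I$ and Poisson tensor $Q$ if and only if $M$ carries one with $I_-=\pm I_+$ at $x$.
\end{cor}

\section{An example: complex surfaces}\label{sec:ex}

Let $n=2$. By the theorem of Castelnuovo and Grauert, every smooth rational curve of self-intersection $-1$ is the exceptional divisor of a blow-up. The Poisson structure is a section of the anticanonical bundle, and a curve is Poisson exactly when this section vanishes on it. Together with Lemma \ref{type}, Theorem \ref{main} takes the following form.

\begin{thm}
Let $(g,I_+,I_-)$ be a generalized K\"ahler structure on a four--manifold, and $E$ a smooth rational curve for $I_+$ of self-intersection $-1$. The structure can be blown down along $E$ if and only if $I_+=\pm I_-$ along $E$.
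\end{thm}

\noindent This applies equally to surfaces that have no K\"ahler metric. In this dimension the existence part follows from Corollary \ref{kahler}, so Section \ref{sec:flow} is not needed.

Both alternatives occur on the same complex surface. Take the Poisson structure on $\mbP^2$ that vanishes on a cubic $C$, and blow up a point $x\in C$. By \cite{Go}, the blow-up carries generalized K\"ahler structures with the lifted Poisson tensor. If $x$ is a singular point of $C$, every one of them can be blown down. If $x$ is a smooth point of $C$, none of them can. A smooth point of $C$ is the kind of center used in \cite{CG2}, so the blow-ups constructed there cannot be undone inside arbitrarily small neighborhoods of the exceptional curve.

\end{document}
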